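\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Root sharing for Jacobi polynomials and persistent nodal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that an irrational number is a root of only finitely many Jacobi polynomials $P_k^{(\alpha,\beta)}$, as the degree and both parameters range over all nonnegative integers. Every rational number in $(-1,1)$ is a root of infinitely many. This extends the finiteness form of Stieltjes's problem from Legendre polynomials to all matrix coefficients of $\mathrm{SU}(2)$. It also determines which Clifford tori in $S^3$, and which geodesic spheres in complex projective space, lie in nodal sets of infinitely many eigenvalues. The proof combines congruences modulo all primes with a height argument and a monodromy computation.
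\end{abstract}
\maketitle

\section{Introduction}

Stieltjes asked in 1890 whether two Legendre polynomials can have a common nonzero root. Kadets and Mangoubi \cite{KM} showed by $2$-adic interpolation that a nonzero number is a root of only finitely many of them, and Deng \cite{Deng1,Deng2} answered the original question in the negative.

The Legendre polynomials give one matrix coefficient in each odd-dimensional irreducible representation of $\mathrm{SU}(2)$. The full set of matrix coefficients is given by the Jacobi polynomials $P_k^{(\alpha,\beta)}$ with $k,\alpha,\beta\in\Z_{\geqslant0}$. In this larger family common roots do occur. For instance, $1/\sqrt3$ is a root of both $P_2^{(0,0)}$ and $P_3^{(2,2)}$, and each rational number in $(-1,1)$ is a root of infinitely many linear polynomials $P_1^{(\alpha,\beta)}$. We show that only rational numbers can recur infinitely often.

\begin{theorem}\label{thm:main}
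Let $x$ be irrational. Then the set
\[\{(k,\alpha,\beta)\in\Z_{\geqslant0}^3\colon P_k^{(\alpha,\beta)}(x)=0\}\]
is finite.
\end{theorem}

Equivalently, if $g\in\mathrm{SU}(2)$ and $|g_{11}|^2$ is irrational, then only finitely many entries vanish in all the matrices $\mathrm{Sym}^n g$ together, written in the weight bases. We deduce Theorem~\ref{thm:main} from a statement that is uniform in the root and also covers rational roots.

\begin{theorem}\label{thm:degree}
Let $\eps>0$ and $B\geqslant1$. There are only finitely many $(k,\alpha,\beta)\in\Z_{\geqslant0}^3$ with $k\geqslant\eps(\alpha+\beta)$ such that $P_k^{(\alpha,\beta)}$ has a nonzero root of degree at most $B$ over $\Q$.
\end{theorem}

\subsection{Spectral geometry}
Call a hypersurface in a compact Riemannian manifold \emph{persistent} if, for infinitely many eigenvalues of the Laplacian, some nonzero eigenfunction vanishes on it. Bourgain and Rudnick \cite{BR} studied persistence on flat tori and raised the question for the sphere. On spheres it amounts to asking whether the harmonic functions vanishing on a cone form an infinite-dimensional space. Quadratic cones were studied by Agranovsky and Krasnov \cite{AK} and by Mangoubi and Weller Weiser \cite{MW}. An eigenfunction vanishing on a symmetric hypersurface need not share its symmetry, and this is why the parameters $\alpha,\beta$ must be allowed to vary.

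\begin{corollary}\label{cor:nodal}
\noindent
\begin{enumerate}
\item Let $N_1,N_2\geqslant1$ and $0<z<1$. The Clifford hypersurface
\[\{(X,Y)\in\R^{2N_1}\times\R^{2N_2}\colon |X|^2=z,\ |Y|^2=1-z\}\]
is persistent in the unit sphere if and only if $z$ is rational. The harmonic functions near the origin that vanish on the cone over it form a finite-dimensional space if and only if $z$ is irrational.
\item Let $N\geqslant2$, and normalize $\C\mathrm P^N$ to have diameter $\pi/2$. A geodesic sphere of radius $r\in(0,\pi/2)$ is persistent if and only if $\sin^2r$ is rational and $r\geqslant\pi/4$.
\item A geodesic sphere in $S^{2N}$ is persistent if and only if it is an equator.
\end{enumerate}
\end{corollary}

\subsection{Rubel's conjecture}
Rubel \cite[Problem 16]{Rubel} asked whether the Skolem--Mahler--Lech theorem extends to recurrences with polynomial coefficients. This is open in general; see \cite{BBY,Wibmer}. The theorem of \cite{KM} is one case of it, and Theorem~\ref{thm:main} is a three-dimensional analogue of that case. Skolem's method is not suited to several indices, since the zeros of a $p$-adic analytic function of three variables are not isolated.

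A classical problem with several indices concerns the integer zeros of the Krawtchouk polynomials of coding theory (see \cite{KL}), defined by
\[\sum_kK_k^{n,q}(j)u^k=(1+(q-1)u)^{n-j}(1-u)^j.\]

\begin{corollary}\label{cor:kraw}
For each $\eps>0$ there are only finitely many integer solutions $(q,n,k,j)$ of $K_k^{n,q}(j)=0$ with $q\geqslant3$ and $\eps n\leqslant k,j\leqslant(1-\eps)n$.
\end{corollary}

\subsection{Arithmetic of classical polynomials}
With the parameters held fixed, much stronger results are known in particular families. Deng \cite{Deng2} proved that the Legendre polynomials are irreducible apart from the factor $x$. Nguyen-Dang \cite{ND} determined their Galois groups and proved irreducibility for other Jacobi families, such as $P_k^{(\pm1/3,\pm1/2)}$. Irreducibility fails in our family: infinitely many $P_2^{(\alpha,\beta)}$ split over $\Q$ (see \S\ref{sec:proofs}). We know of no earlier finiteness theorem in which $k,\alpha,\beta$ vary independently, and we use none of these results.

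\subsection{Description of our approach}
Put $z=(1-x)/2$ and index the polynomials by $m=(k+\alpha,k+\beta,k)$, a lattice point of the cone
\[\Cc=\{(a,b,k)\in\R^3\colon a,b\geqslant k>0\}.\]
The ratio of two contiguous Jacobi polynomials at $z$ has Weil height at most $F(m)+o(\|m\|)$, where $F$ is an explicit function depending on $z$. The main step is the following.

\begin{theorem}\label{thm:F}
Let $z$ be an algebraic number whose conjugates all lie in $(0,1)$. The function $F\colon\Cc\to\R$ defined in \eqref{eq:F} is continuous and homogeneous of degree one, and it has the following properties.
\begin{enumerate}
\item[(a)] If $d\in\Cc$ is a limit direction of infinitely many indices $m$ for which $P_k^{(\alpha,\beta)}(1-2z)=0$, then $F(d)\leqslant0$.
\item[(b)] If $z\neq1/2$, then $F>0$ on $\Cc$.
\end{enumerate}
\end{theorem}

Part (a) comes from the product formula. Part (b) is harder, because the definition of $F$ involves the unknown set of zeros, so we never evaluate $F$. If $F(d)\leqslant0$, Dirichlet's theorem gives \emph{lattice} vectors $e$ near the ray of $d$ with $F(e)$ arbitrarily small. Along the multiples of $e$ we obtain a sequence of very small height that preserves many congruences. Such a sequence must satisfy an algebraic relation, and monodromy shows that this requires $z=1/2$.

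Several ingredients have known origins. The use of step functions of $m/p$ to detect prime factors comes from work on irrationality measures by Chudnovsky, Rukhadze and Hata (see \cite{Hata}). The treatment of congruence-preserving sequences follows an idea of Ruzsa \cite{Ruzsa} and Perelli--Zannier \cite{PZ}. The monodromy argument is modeled on the solution of the polynomial moment problem by Pakovich and Muzychuk \cite{PM}.

\subsection{Organization of the paper}
Sections~\ref{sec:jacobi} and~\ref{sec:padic} contain the real and the $p$-adic estimates. Parts (a) and (b) of Theorem~\ref{thm:F} are proved in \S\ref{sec:F} and \S\ref{sec:positive}. The other results above are deduced in \S\ref{sec:proofs}. The monodromy computation is postponed to \S\ref{sec:aux}.

\medskip
\noindent\textbf{Remark.} We obtain no explicit bound for the finite sets above. For rational $x\neq0$ we show that $k=o(\alpha+\beta)$ along the zeros, but not that $k$ is bounded. We do not treat half-integer parameters, and we do not settle Rubel's conjecture or the persistence problem for arbitrary hypersurfaces.

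\section{Jacobi polynomials}\label{sec:jacobi}

\subsection{Definition and recursion}
For a point $(a,b,k)\in\R^3$ we always write
\[n=a+b,\qquad l=a+b-k,\qquad \alpha=a-k,\qquad \beta=b-k,\]
and we use the norm $\max(|a|,|b|,|k|,|l|)$. We abbreviate $w=z(1-z)$. For $m=(a,b,k)\in\Z^3$ with $a,b\geqslant0$, define $y_m\in\Z[z]$ by
\begin{equation}\label{eq:gen}
g_{a,b}(u):=(1+(1-z)u)^a(1-zu)^b=\sum_k y_{(a,b,k)}(z)\,u^k.
\end{equation}
If $a,b\geqslant k\geqslant0$, then $y_m(z)=P_k^{(\alpha,\beta)}(1-2z)$ by \cite[(4.3.2)]{Szego}. In particular the roots of $y_m$ are then simple and lie in $(0,1)$. Set
\[m^-=(a,b,k-1),\qquad \y_m=\binom{y_m}{y_{m^-}},\qquad c_m=\frac{a!\,b!}{k!\,l!}.\]

Write $y_k=y_{(a,b,k)}$ when $a,b$ are fixed. Taking the logarithmic derivative of \eqref{eq:gen} in $u$ gives
\begin{equation}\label{eq:rec}
(k+1)y_{k+1}=\bigl(a(1-z)-bz-k(1-2z)\bigr)y_k-w(l+1)y_{k-1}.
\end{equation}
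Running this backwards to $y_0=1$ shows that $\y_m(z)\neq0$ for $0\leqslant k\leqslant n$ and $z\neq0,1$.

\begin{lemma}[Contiguity]\label{lem:contig}
Fix $z\in\C\setminus\{0,1\}$ and $f\in\Z^3$. There is a matrix $M_f\in\mathrm{GL}_2(\C(a,b,k))$ with the following property. Whenever $a,b,k,l$ are all large enough, $M_f$ is regular and invertible at $m$, and $\y_{m+f}=M_f(m)\y_m$.
\end{lemma}
\begin{proof}
It suffices to treat the three unit vectors. For the step in $k$ use \eqref{eq:rec}. For the other two, use $y_{(a+1,b,k)}=y_k+(1-z)y_{k-1}$ and $y_{(a,b+1,k)}=y_k-zy_{k-1}$, and eliminate $y_{k-2}$ by \eqref{eq:rec}. The only denominators that depend on $m$ are $k+1$ and $l+2$. The three determinants are
\[\frac{w(l+1)}{k+1},\qquad\frac{a+1}{z(l+2)},\qquad\frac{b+1}{(1-z)(l+2)}.\qedhere\]
\end{proof}

\subsection{Integral representation and real estimates}
The substitution $t=z+wu$ turns \eqref{eq:gen} into
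\begin{equation}\label{eq:res}
z^\alpha(1-z)^\beta y_m(z)=\Res_{t=z}\omega_m,\qquad \omega_m=\frac{t^a(1-t)^b}{(t-z)^{k+1}}\,dt.
\end{equation}
Differentiating in $z$ and using \eqref{eq:rec}, we find that
\begin{equation}\label{eq:deriv}
y_m'(z)=-(l+1)\,y_{m^-}(z)\qquad\text{if } y_m(z)=0,\ z\neq0,1.
\end{equation}

\begin{lemma}\label{lem:upper}
If $0<z<1$ and $0\leqslant k\leqslant n$, then $z^\alpha(1-z)^\beta y_m(z)^2\leqslant c_m$.
\end{lemma}
\begin{proof}
The norm on binary forms for which the monomials $X^iY^j$ are orthogonal, with squared norm $i!\,j!$, is invariant under $\mathrm U(2)$. Hence
\[(\sqrt z\,X+\sqrt{1-z}\,Y)^a(\sqrt{1-z}\,X-\sqrt z\,Y)^b\]
has squared norm $a!\,b!$. Its coefficient of $X^lY^k$ is $z^{\alpha/2}(1-z)^{\beta/2}y_m(z)$.
\end{proof}

At a root, the neighboring polynomial attains this bound up to a power of $n$.

\begin{lemma}\label{lem:lower}
There is an absolute constant $C$ such that, for $m\in\Cc\cap\Z^3$ and every root $z_0$ of $y_m$,
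\begin{gather}
(\alpha-(\alpha+\beta)z_0)^2\leqslant2kn,\label{eq:location}\\
z_0^{\alpha+1}(1-z_0)^{\beta+1}\,y_{m^-}(z_0)^2\geqslant n^{-C}c_m.\label{eq:lower}
\end{gather}
\end{lemma}
\begin{proof}
Put $f=z^{\alpha/2}(1-z)^{\beta/2}y_m$ and $\theta=\log(z/(1-z))$. The Jacobi differential equation reads
\[f_{\theta\theta}+qf=0,\qquad 4q=(4kl+2n)\,w-(\alpha-(\alpha+\beta)z)^2.\]
As $q$ is a concave quadratic in $z$, the set $I_+=\{z\in(0,1)\colon q\geqslant0\}$ is an interval, and it is nonempty. If $q<0$ near $z=0$, then $\alpha>0$, so $f$ and $f_\theta$ are positive near $z=0$. By the equation they stay positive until $I_+$ is reached. The same holds symmetrically near $z=1$. Thus $|f|$ increases towards $I_+$ from both sides, and $z_0\in I_+$. This gives \eqref{eq:location}.

The reciprocals of the roots sum to $-y_m'(0)/y_m(0)=k(l+1)/(\alpha+1)\leqslant n^2$. By this and symmetry, $z_0$ lies in $I=[1/(4n^2),1-1/(4n^2)]$. We have $\int_0^1f^2dz=c_m/(n+1)$ by \cite[(4.3.3)]{Szego}, and $f^2\leqslant c_m$. So $f(z_1)^2\geqslant c_m/(2n+2)$ for some $z_1\in I$. Moving $z_1$ towards $z_0$ if necessary, we may assume that $z_1\in I\cap I_+$.

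Let $E=(q+1)f^2+f_\theta^2$. On $I_+$,
\[|E_\theta|=|q_\theta f^2+2ff_\theta|\leqslant\Bigl(\frac{|q_\theta|}{q+1}+1\Bigr)E.\]
Here $q$ is unimodal and at most $n^2$, and $I$ has length $O(\log n)$ in the variable $\theta$. Hence $E(z_0)\geqslant n^{-O(1)}E(z_1)\geqslant n^{-O(1)}c_m$. By \eqref{eq:deriv},
\[E(z_0)=(l+1)^2z_0^{\alpha+2}(1-z_0)^{\beta+2}y_{m^-}(z_0)^2,\]
and \eqref{eq:lower} follows.
\end{proof}

\section{$p$-adic estimates}\label{sec:padic}

For a place $v$ of a number field $K$, the absolute value $|\cdot|_v$ extends a standard one on $\Q$. Every sum $\sum_v$ carries the weights $[K_v:\Q_v]/[K:\Q]$, so that the product formula holds. Vectors and polynomials carry the maximum norm, and $h$ is the logarithmic Weil height.

\subsection{Congruences}
For $\xi=(a,b,k)\in\R^3$ let $\lfloor\xi\rfloor=(\lfloor a\rfloor,\lfloor b\rfloor,\lfloor k\rfloor)$ and
\[\delta(\xi)=\lfloor k\rfloor+\lfloor l\rfloor-\lfloor a\rfloor-\lfloor b\rfloor=\bigl\lfloor\{a\}+\{b\}-\{k\}\bigr\rfloor\in\{-1,0,1\}.\]
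Legendre's formula gives
\begin{equation}\label{eq:ordc}
\operatorname{ord}_pc_m=-\sum_{j\geqslant1}\delta(m/p^j).
\end{equation}
Given a prime $p$, write $m=m_0+pm_1$ with $m_1=\lfloor m/p\rfloor$ and $m_0=(a_0,b_0,k_0)$.

\begin{lemma}[Lucas congruence]\label{lem:lucas}
Let $m\in\Cc\cap\Z^3$ and $p\nmid k(l+1)$.
\begin{enumerate}
\item If $\delta(m/p)=-1$, then $\y_m\equiv0$ modulo $p\Z[z]$.
\item If $\delta(m/p)=0$, then $\y_m\equiv y_{m_1}^p\,\y_{m_0}$ modulo $p\Z[z]$. Moreover, $\y_{m_0}(z)\neq0$ for every $z\neq0,1$ in a field of characteristic $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying Frobenius to \eqref{eq:gen} gives
\[y_m\equiv y_{m_0}\,y_{m_1}^p+y_{(a_0,b_0,k_0+p)}\,y_{m_1^-}^p.\]
The second term vanishes if $\delta\leqslant0$, and both vanish if $\delta=-1$, because $g_{a_0,b_0}$ has degree $a_0+b_0$. Since $p\nmid k(l+1)$, the point $m^-$ has the same $m_1$ and the same $\delta$ as $m$. This proves the congruences.

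For the last claim, note that $1\leqslant k_0<p$ and $0\leqslant a_0+b_0-k_0\leqslant p-2$. Put $r=a_0+b_0-p$ and suppose $\y_{m_0}(z)=0$. Running \eqref{eq:rec} in both directions shows that the coefficient of $u^j$ in $g_{a_0,b_0}$ vanishes for $r<j<p$. If $r<0$, this contradicts $g_{a_0,b_0}(0)=1$. Otherwise $g_{a_0,b_0}=A(u)+u^pB(u)$ with $\deg A,\deg B\leqslant r$. This polynomial has two distinct roots $u_1,u_2$, of multiplicities $a_0,b_0\in(r,p)$. The polynomial $A+u_i^pB$ differs from it by $(u-u_i)^pB$, so it vanishes at $u_i$ to order greater than $r$ and is therefore zero. Hence $A=B=0$, a contradiction.
\end{proof}

\subsection{Estimates at a root}
Let $L_n=\operatorname{lcm}(1,\dots,n)$.

\begin{lemma}\label{lem:padic-lower}
Let $m\in\Cc\cap\Z^3$ and $y_m(z)=0$. At each place $v\mid p$ of $\Q(z)$,
\[|y_{m^-}(z)|_v\geqslant|c_mL_n|_v\max(1,|z|_v)^{k-2}.\]
If $p\nmid k(l+1)$ and $\delta(m/p)=-1$, the right side may be multiplied by $|p|_v^{-1}$.
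\end{lemma}
\begin{proof}
Consider the polynomial $H(t)=y_m(t)\,t^\alpha(1-t)^\beta/(t-z)$, of degree $l-1$, and put $W=\int_0^1H(t)\,dt$. The Gauss--Jacobi quadrature weight at $z$ is $W/y_m'(z)$, and it equals $c_m/(w\,y_m'(z)^2)$ by \cite[(15.3.1)]{Szego}. With \eqref{eq:deriv} this gives
\[w(l+1)\,y_{m^-}(z)\,W=-c_m.\]
By Gauss's lemma $\|H\|_v\leqslant1$, and $\|H\|_v\leqslant|p|_v$ if $y_m\equiv0$ modulo $p$. Orthogonality gives $z^kW=\int_0^1t^kH(t)\,dt$, and $t^kH$ has degree less than $n$. Integrating both expressions for $W$ term by term, we get
\[|W|_v\leqslant\|H\|_v\,|L_n|_v^{-1}\max(1,|z|_v)^{-k}.\]
Finally $|w(l+1)|_v\leqslant\max(1,|z|_v)^2$.
\end{proof}

\begin{corollary}\label{cor:height}
If $m\in\Cc\cap\Z^3$ and $y_m(z)=0$, then $(k-2)h(z)=O(n)$, with an absolute implied constant in the upper bound.
\end{corollary}
\begin{proof}
All conjugates of $z$ lie in $(0,1)$, so only finite places contribute to $h(z)$. The product formula for $y_{m^-}(z)$, with \eqref{eq:lower} and Lemma~\ref{lem:padic-lower}, gives
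\[(k-2)h(z)\leqslant\tfrac12\log c_m+\log L_n+O(\log n).\]
Here $c_m=\binom nk/\binom na\leqslant1$ and $\log L_n=O(n)$.
\end{proof}

\section{The height function}\label{sec:F}

In this section and the next we fix an algebraic number $z$ with all conjugates in $(0,1)$, put $K=\Q(z)$, and write $y_m,\y_m$ for the values at $z$. Implied constants may depend on $z$.

\subsection{Definition and continuity}
For $\xi$ with nonnegative coordinates, put $\chi(\xi)=1$ if $\delta(\xi)=-1$, or if $\delta(\xi)=0$ and $y_{\lfloor\xi\rfloor}=0$. Put $\chi(\xi)=0$ in all other cases. Note that $\chi(\xi)=0$ if $\xi\in\Cc$ and $\|\xi\|<1$. Let $\mu(z)$ be the mean of $\log z'$ over the conjugates $z'$ of $z$. For $\xi\in\Cc$ define
\begin{equation}\label{eq:F}
F(\xi)=k\,h(z)+\frac12\log\frac{a^ab^b}{k^kl^l}-\frac\alpha2\mu(z)-\frac\beta2\mu(1-z)-\int_0^\infty\chi(\xi/r)\,dr.
\end{equation}
Since $a+b=k+l$, the function $F$ is homogeneous of degree one. Let $\Cc_\eps=\{\xi\in\Cc\colon k\geqslant\eps n\}$.

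\begin{lemma}\label{lem:lip}
If $\xi,\xi'\in\Cc_\eps$ and $0<\Delta=\|\xi-\xi'\|\leqslant\|\xi\|/2$, then
\[|F(\xi)-F(\xi')|=O_\eps\bigl(\Delta\log(\|\xi\|/\Delta)\bigr).\]
\end{lemma}
\begin{proof}
The terms outside the integral have bounded gradient on the convex cone $\Cc_\eps$. The integrands can differ only if $\lfloor\lambda(\xi)/r\rfloor\neq\lfloor\lambda(\xi')/r\rfloor$ for one of the four forms $\lambda=a,b,k,l$. Then $r$ lies between $\lambda(\xi)/j$ and $\lambda(\xi')/j$ for some integer $j\geqslant1$. The intervals with $j\leqslant\|\xi\|/\Delta$ have total length $O(\Delta\log(\|\xi\|/\Delta))$. The others are contained in $[0,2\Delta]$.
\end{proof}

\subsection{Local bounds}
Call a prime $p$ \emph{regular} for $m$ if $p\nmid k(l+1)$ and $z,1-z$ are units at all places above $p$. The irregular primes satisfy $\sum\log p=O(\log n)$. For $m\in\Cc\cap\Z^3$ define
\[B_v(m)=\begin{cases}
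\bigl(c_m\,|z|_v^{-\alpha-1}|1-z|_v^{-\beta-1}\bigr)^{1/2},&v\text{ infinite},\\
|p|_v^{\chi(m/p)},&v\mid p,\ p\text{ regular},\\
\max(1,|z|_v)^k,&v\mid p,\ p\text{ irregular}.
\end{cases}\]

\begin{proposition}\label{prop:upper}
We have $\|\y_m\|_v\leqslant B_v(m)$ for all $v$. As $n\to\infty$ with $m\in\Cc_\eps$,
\[\sum_v\log B_v(m)=F(m)+o(n).\]
\end{proposition}
\begin{proof}
At infinite places use Lemma~\ref{lem:upper} and $c_{m^-}\leqslant c_m$. At finite places use $y_m\in\Z[z]$, $\deg y_m\leqslant k$, and Lemma~\ref{lem:lucas}.

By Stirling's formula, it remains to show that
\[\sum_p\chi(m/p)\log p=\int_0^\infty\chi(m/r)\,dr+o(n).\]
Fix $M$. The range $r\leqslant n/M$ contributes $O(n/M)$ to both sides. On the rest, $\chi(m/r)$ is a step function with $O(M)$ jumps that vanishes for $r>n$, so the prime number theorem applies. Now let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}(a)]
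Continuity follows from Lemma~\ref{lem:lip}. It is enough to show that $F(m)\leqslant o(n)$ when $y_m=0$, $m\in\Cc_\eps$ and $n\to\infty$. We compare $|y_{m^-}|_v$ with $B_v(m)$. At infinite places their ratio is at least $n^{-O(1)}$, by \eqref{eq:lower}.

Fix $M$, let $n$ be large, and let $v$ lie above a regular prime $p>n/M$. Then $p^2>n$, so $\operatorname{ord}_pc_m=-\delta(m/p)$ and $\operatorname{ord}_pL_n\leqslant1$. We claim that $|y_{m^-}|_v\geqslant B_v(m)$. There are four cases.
\begin{itemize}
\item If $\delta(m/p)=1$, Lemma~\ref{lem:padic-lower} gives $|y_{m^-}|_v\geqslant1$.
\item If $\delta(m/p)=-1$, the improved bound in that lemma gives $|y_{m^-}|_v\geqslant|p|_v$.
\item If $\delta(m/p)=0$ and $y_{m_1}=0$, the lemma gives $|y_{m^-}|_v\geqslant|p|_v$.
\item If $\delta(m/p)=0$ and $y_{m_1}\neq0$, then $y_{m_1}$ is a unit at $v$, because $m_1$ lies in a finite set depending only on $M$. By Lemma~\ref{lem:lucas}, $\|\y_m\|_v=1$, and so $|y_{m^-}|_v=1$.
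\end{itemize}

The remaining primes are those up to $n/M$ and boundedly many divisors of $k(l+1)$. For them, Lemma~\ref{lem:padic-lower} and \eqref{eq:ordc} give
\[|y_{m^-}|_v\geqslant B_v(m)\,|L_n|_v^2\max(1,|z|_v)^{-2}.\]
The total logarithmic loss is $O(n/M)+O(\sqrt n\log n)$. The product formula now yields
\[0=\sum_v\log|y_{m^-}|_v\geqslant F(m)-O(n/M)-o(n).\]
Let $M\to\infty$.
\end{proof}

\begin{remark}
Take $z=1/2$ and $d=(1,1,1)$, the direction of the Legendre polynomials at $x=0$. Then $\delta(d/r)=0$, and $\chi(d/r)=1$ exactly when $\lfloor1/r\rfloor$ is odd. Hence $F(d)=\log2-\sum_{j\text{ odd}}\frac1{j(j+1)}=0$, as the trivial roots require.
\end{remark}

\section{Positivity of the height function}\label{sec:positive}

From now on $z\neq1/2$. This hypothesis is used only through the following statement, which is proved in \S\ref{sec:aux}.

\begin{proposition}\label{prop:nondeg}
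Let $e\in\Cc\cap\Z^3$ and $m\in\Z^3$. If $A,B\in\C[s]$ satisfy
\[A(s)\,y_{m+se}+B(s)\,y_{(m+se)^-}=0\]
for all large integers $s$, then $A=B=0$.
\end{proposition}

\begin{corollary}\label{cor:dense}
Let $e\in\Cc\cap\Z^3$, and let $G(s,X,Y)$ be a nonzero polynomial, homogeneous in $X,Y$. Then $G(s,\y_{se})\neq0$ for infinitely many integers $s\geqslant1$.
\end{corollary}
\begin{proof}
Suppose not. For large $s_0$, the Zariski closure in $\mathbb A^1\times\mathbb P^1$ of the points $(s,[\y_{se}])$ with $s\geqslant s_0$ is a finite union of curves, none of them vertical. The birational map $(s,x)\mapsto(s+1,M_e(se)x)$ of Lemma~\ref{lem:contig} permutes these curves, so some iterate, say the $q$th, preserves each of them. The finite set of branch values of such a curve over $\mathbb A^1$ is then invariant under $s\mapsto s+q$, hence empty. So the curve is the graph of a rational function. It contains $(s,[\y_{se}])$ for all large $s$ in some class modulo $q$. This contradicts Proposition~\ref{prop:nondeg} for the vector $qe$.
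\end{proof}

\subsection{Good points}
Fix $d\in\Cc$, normalized by $n(d)=1$. Call a point $\xi$ \emph{good} if its coordinates are nonnegative, $\delta(\xi)=0$, and $y_{\lfloor\xi\rfloor}\neq0$.

We will use the following observation twice. A lattice point within distance less than $1/2$ of $\sigma d$ belongs to $\Cc$ once $\sigma$ is large. Indeed, if $\alpha$ or $\beta$ vanishes at $d$, it also vanishes at that lattice point.

\begin{lemma}\label{lem:good}
There are $\eta,\rho>0$ with the following property. For all large $T$, the set of $\sigma\in[0,T]$ such that every point within $\eta$ of $\sigma d$ is good has measure at least $\rho T$.
\end{lemma}
\begin{proof}
Put $\eta=k(d)/10$. Let $U_r$ be the set of lattice points within $r$ of the line $\R d$. Then $U_r+U_{r'}\subset U_{r+r'}$. By uniform recurrence of a linear flow on a torus, the points of $U_r$ occur along the line with bounded gaps, for each $r>0$.

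Suppose that $\|m-\sigma d\|\leqslant\eta$ and $y_m\neq0$. Let $\xi$ be within $\eta$ of $(\sigma+\sigma_1)d$, where $\sigma_1\in[1/4,1/2]$. All four forms $a,b,k,l$ take values in $(0,1)$ at $\xi-m$. So $\lfloor\xi\rfloor=m$ and $\delta(\xi)=0$, and $\xi$ is good. It therefore suffices to show that the points $m\in U_\eta$ with $y_m\neq0$ eventually occur with bounded gaps along the positive ray.

The real span of $U_r$ decreases with $r$, so it equals a fixed space $V$ for all small $r$. Choose $e_0\in V\cap U_{\eta/4}\cap\Cc$. Let $R$ be the numerator of the upper right entry of $M_{e_0}$, and let $\nu\geqslant1$ bound its degree. If $a,b,k,l$ are large and $y_m=0$, then $y_{m^-}\neq0$, and therefore
\begin{equation}\label{eq:propagate}
y_{m+e_0}=0\iff R(m)=0.
\end{equation}
Choose a basis $e_1,\dots,e_j$ of $V$ inside $U_{\eta/(12\nu)}$, and let
\[\Gamma=\{i_1e_1+\dots+i_je_j\colon 0\leqslant i_1,\dots,i_j\leqslant\nu\}\subset U_{\eta/4}.\]

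Let $m\in U_{\eta/4}$ be far along the ray. The points of $m+\Gamma$ and $m+e_0+\Gamma$ lie in $U_\eta$, at bounded distance from $m$. We claim that $y$ is nonzero at one of them. Otherwise $R$ vanishes on the grid $m+\Gamma$, hence on all of $m+V$, and in particular at every $m+se_0$. Then \eqref{eq:propagate} gives $y_{m+se_0}=0$ for all $s\geqslant0$ by induction, contradicting Proposition~\ref{prop:nondeg}.
\end{proof}

\subsection{The auxiliary polynomial}
We use Siegel's lemma in the following form \cite[\S2.9]{BG}. A system of $N$ homogeneous linear equations over $K$ in $U\geqslant2N$ unknowns, each equation of projective height at most $H\geqslant0$, has a nonzero solution over $K$ of projective height at most $H+O_K(\log U)$.

\begin{proof}[Proof of Theorem~\ref{thm:F}(b)]
Suppose that $F(d)\leqslant0$, and let $\eta,\rho$ be as in Lemma~\ref{lem:good}. Fix an integer $J\geqslant2/\rho$. Then fix an integer $D>2J$ and a number $\eps>0$ such that
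\begin{equation}\label{eq:gamma}
\gamma:=D\eps+\frac2D\log\frac{3D}2<\frac1{2J^2}.
\end{equation}

\emph{Step 1: a lattice direction.} By Dirichlet's theorem there are arbitrarily large $Q$ and $e\in\Z^3$ with $\|e-Qd\|=O(Q^{-1/3})$. For large $Q$ we have $e\in\Cc$, and Lemma~\ref{lem:lip} gives
\[F(e)\leqslant QF(d)+O(Q^{-1/3}\log Q).\]
Fix $Q$ so large that $F(e)\leqslant\eps$, that $\|e-Qd\|\leqslant\eta/J$, and that Lemma~\ref{lem:good} applies with $T=QJ$. By Proposition~\ref{prop:upper},
\begin{equation}\label{eq:small}
\sum_v\log B_v(se)\leqslant(\eps+o(1))s\qquad(s\to\infty).
\end{equation}

\emph{Step 2: congruences.} The set $\mathcal G=\{\tau\in(0,J]\colon\tau e\text{ is good}\}$ is a finite union of intervals, of measure at least $\rho J\geqslant2$. Let $\mathcal T$ consist of those $\tau\in\mathcal G$ such that $\tau-i\in\mathcal G$ for some integer $i\geqslant1$. The set $\mathcal G\setminus\mathcal T$ injects into $\R/\Z$, so $\mathcal T$ has measure at least $1$. Let $\mathcal P_s$ be the set of primes $p$ that are regular for $se$ and satisfy $s/p\in\mathcal T$. The prime number theorem gives
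\begin{equation}\label{eq:gain}
\sum_{p\in\mathcal P_s}\log p=s\int_{\mathcal T}\frac{d\tau}{\tau^2}+o(s)\geqslant(J^{-2}-o(1))s.
\end{equation}

Let $p\in\mathcal P_s$. There is $s'\equiv s\pmod p$ with $1\leqslant s'<s$ such that both $se/p$ and $s'e/p$ are good. The points $se$ and $s'e$ have the same residue $m_0$ modulo $p$. Their quotients $m_1$ lie in a fixed finite set, and $y_{m_1}\neq0$ for both. Since $p\geqslant s/J$, these two values are units above $p$ once $s$ is large. So for every $v\mid p$, Lemma~\ref{lem:lucas} gives
\begin{equation}\label{eq:cong}
B_v(se)=1,\qquad \y_{se}\equiv\lambda\,\y_{s'e}\pmod p\quad\text{for some $v$-adic unit }\lambda.
\end{equation}

\emph{Step 3: construction.} Let $N$ be large and $L=\lceil2N/D\rceil$. Below, $o(1)$ tends to zero as $N\to\infty$, uniformly for $s\geqslant N$. For $s\geqslant N$ and $i\leqslant L$,
\begin{equation}\label{eq:binom}
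\log\binom si\leqslant L\log\frac{3s}L\leqslant\Bigl(\frac2D\log\frac{3D}2+o(1)\Bigr)s.
\end{equation}
We seek a nonzero polynomial
\[G(s,X,Y)=\sum_{i=0}^L\sum_{j=0}^Dg_{ij}\binom siX^jY^{D-j},\qquad g_{ij}\in K,\]
with $G(s,\y_{se})=0$ for $1\leqslant s\leqslant N$. There are at least $2N$ unknowns. By \eqref{eq:small} and \eqref{eq:binom}, each equation has height at most $(\gamma+o(1))N$. Siegel's lemma provides a solution $g=(g_{ij})$ with $h(g)\leqslant(\gamma+o(1))N$.

\emph{Step 4: extrapolation.} By Corollary~\ref{cor:dense} there is a least $s\geqslant1$ with $G(s,\y_{se})\neq0$, and necessarily $s>N$. Let $p\in\mathcal P_s$, with $s'$ as in Step 2. Since $p\geqslant s/J>L$, we have $\binom si\equiv\binom{s'}i\pmod p$ for all $i\leqslant L$. Also $G(s',\y_{s'e})=0$ by minimality. By \eqref{eq:cong},
\[|G(s,\y_{se})|_v\leqslant|p|_v\,\|g\|_v\qquad(v\mid p).\]
At all other places we estimate $G$ term by term, using $\|\y_{se}\|_v\leqslant B_v(se)$. The product formula gives
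\[0\leqslant h(g)+L\log\frac{3s}L+D\sum_v\log B_v(se)-\sum_{p\in\mathcal P_s}\log p+O(\log N).\]
By \eqref{eq:small}, \eqref{eq:gain} and \eqref{eq:binom}, the right side is at most $(2\gamma-J^{-2}+o(1))s$. For large $N$ this is negative by \eqref{eq:gamma}, a contradiction.
\end{proof}

\section{Finiteness theorems and nodal sets}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Suppose there are infinitely many such triples. Their indices $m$ lie in a fixed cone $\Cc_{\eps'}$, so $k\to\infty$, and the roots in question have bounded height by Corollary~\ref{cor:height}. By Northcott's theorem, a single $z\neq1/2$ is a root of infinitely many of these $y_m$. Its conjugates lie in $(0,1)$. A subsequence of the points $m/n$ converges to some $d\in\Cc$. Theorem~\ref{thm:F} gives both $F(d)\leqslant0$ and $F(d)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
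We may assume that $z=(1-x)/2$ is algebraic. Let $z'\neq z$ be a conjugate. If $y_m(z)=0$, then also $y_m(z')=0$, and \eqref{eq:location} gives
\[(\alpha+\beta)\,|z-z'|\leqslant2\sqrt{2kn}.\]
Since $\alpha+\beta=n-2k$, either $k\geqslant n/4$ or $k\geqslant|z-z'|^2n/32$. Now apply Theorem~\ref{thm:degree}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kraw}]
We have $K_k^{n,q}(j)=q^ky_{(n-j,j,k)}(1/q)$. Expanding \eqref{eq:gen},
\[y_m(z)=a!\,b!\,(1-z)^k\sum_i\frac{(z/(z-1))^i}{(k-i)!\,(a-k+i)!\,i!\,(b-i)!}.\]
This is a sum over $2\times2$ tables of nonnegative integers with row sums $a,b$ and column sums $k,l$. Up to a nonzero factor, transposing the tables preserves the sum, and exchanging the rows or the columns replaces $z$ by $1-z$. So we may assume that $k$ is the least of $a,b,k,l$, with $z=1/q$ or $z=1-1/q$. Theorem~\ref{thm:degree} with $B=1$ leaves finitely many polynomials, and hence finitely many $q$.
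\end{proof}

The same symmetry, together with the proof of Lemma~\ref{lem:upper}, gives the reformulation of Theorem~\ref{thm:main} in terms of $\mathrm{SU}(2)$.

\begin{proof}[Proof of Corollary~\ref{cor:nodal}]
(1) By separation of variables, the spherical harmonics of a given degree are spanned by the functions
\[h_i(X)\,h'_j(Y)\,P_k^{(i+N_1-1,\;j+N_2-1)}(1-2|X|^2)\]
with $i+j+2k$ equal to that degree. Here $h_i,h'_j$ are homogeneous harmonic polynomials of degrees $i,j$. Different pairs $(i,j)$ give orthogonal functions on the hypersurface. So the harmonics vanishing on it are exactly the sums of terms whose Jacobi factor vanishes at $1-2z$.

For irrational $z$, Theorem~\ref{thm:main} leaves finitely many $(i,j,k)$. For rational $z$ there are infinitely many with $k=1$, because
\[P_1^{(\alpha,\beta)}(1-2z)=\alpha+1-(\alpha+\beta+2)z.\]
A harmonic function vanishes on a cone if and only if each of its homogeneous Taylor components does, which gives the second assertion.

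(2) Lift to $S^{2N+1}\subset\C^N\times\C$ and put $z=\sin^2r$. The eigenfunctions become the circle-invariant harmonics in (1), with $N_1=N$ and $N_2=1$. Thus $h_i$ has a bidegree $(i_1,i_2)$ and $j=|i_1-i_2|$. The parameters that occur are those for which $\alpha-\beta-(N-1)$ is a nonnegative even integer.

For irrational $z$, apply Theorem~\ref{thm:main}. For rational $z<1/2$, we have
\[\alpha-(\alpha+\beta)z\geqslant(\alpha+\beta)(1/2-z).\]
So \eqref{eq:location} bounds $k/n$ from below, and Theorem~\ref{thm:degree} applies.

Now let $z=u/(u+u')$ with integers $u\geqslant u'\geqslant1$. We need zeros with $\alpha-\beta$ arbitrarily large and of either parity. With $S=\alpha+\beta+3$,
\[2P_2^{(\alpha,\beta)}(1-2z)=(\alpha+2-Sz)^2-(\alpha+2)+Sz^2.\]
This vanishes if $S=t(t-1)/w$ and $\alpha+2=t+Sz$, and then $\alpha-\beta=2t-1+(2z-1)S$. Large multiples $t$ of $2uu'$ give admissible integers $\alpha,\beta$ with odd difference. If $z=1/2$, large $t\in\frac12+\Z$ give even differences. If $z>1/2$, even differences come from $k=1$ and $(\alpha+1,\beta+1)=(2tu,2tu')$.

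(3) Here the Jacobi factors are $P_k^{(\alpha,\alpha)}(x)$ with $\alpha=i+N-1$, where $x$ is the height of the geodesic sphere. For $x\neq0$, \eqref{eq:location} reads $\alpha|x|\leqslant\sqrt{2kn}$. This bounds $k/n$ from below, and Theorem~\ref{thm:degree} applies. For $x=0$, every odd $k$ gives a zero.
\end{proof}

\section{Auxiliary results on monodromy}\label{sec:aux}

It remains to prove Proposition~\ref{prop:nondeg}. Write $e=q\cdot(a,b,k)$ with $\gcd(a,b,k)=1$. In this section $a,b,k,l,n$ refer to this primitive vector. Put
\[\varphi(t)=\frac{t^a(1-t)^b}{(t-z)^k}.\]
This map has degree $n$. Its zeros are $0,1$, of orders $a,b$, and its poles are $z,\infty$, of orders $k,l$. We have
\[\frac{d\varphi}\varphi=\frac{\Pi(t)\,dt}{t(1-t)(t-z)},\]
where $\Pi$ is a polynomial of degree exactly two that does not vanish at $0$, $1$ or $z$. Thus $\varphi$ has one or two critical values in $\C^*$. The local monodromy at each of them is a transposition, a $3$-cycle, or a double transposition.

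\subsection{The monodromy group}

\begin{lemma}\label{lem:mobius}
If $n>2$, no M\"obius transformation $\iota\neq\mathrm{id}$ makes $(\varphi\circ\iota)/\varphi$ constant.
\end{lemma}
\begin{proof}
Since $k\leqslant a,b\leqslant l$, the equality $k=l$ would force $a=b=k=1$. So the two poles have different orders, and $\iota$ fixes both. It must then exchange $0$ and $1$. Hence $\iota(t)=1-t$ and $z=1/2$, which we have excluded.
\end{proof}

\begin{lemma}\label{lem:2trans}
The monodromy group of $\varphi$ is doubly transitive.
\end{lemma}
\begin{proof}
We first show that it is primitive. Otherwise $\varphi=\varphi_1\circ\varphi_2$ with both degrees at least two. Suppose $\varphi_1$ has $j$ points over $\{0,\infty\}$. By Riemann--Hurwitz, its total ramification over $\C^*$ is $j-2$, while that of $\varphi$ is $2$. Hence $(j-2)\deg\varphi_2\leqslant2$. If $j=2$, then $\deg\varphi_1$ divides $a,b,k$, which is impossible. So $\deg\varphi_2=2$, and the deck involution of $\varphi_2$ contradicts Lemma~\ref{lem:mobius}.

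By Jordan's theorems \cite[\S3.3]{DM}, a primitive group of degree $n>8$ containing a transposition, a $3$-cycle or a double transposition contains $A_n$. Every primitive group of degree $4$, $6$ or $8$ is doubly transitive \cite[Appendix B]{DM}. For prime $n$, Burnside's theorem \cite[\S3.5]{DM} says that the group is doubly transitive or lies in $\mathrm{AGL}_1(n)$. In the latter case the monodromy at $0$, which has exactly two cycles, has type $(1,n-1)$, so the group is again doubly transitive.
\end{proof}

Let $\pi$ be the fundamental group of $\C^*$ with the critical values of all the maps $\zeta^{-1}\varphi$, $\zeta^q=1$, removed. Let $\mathcal S_\zeta$ be the permutation representation of $\pi$ on a fiber of $\zeta^{-1}\varphi$, modulo constants. It is nontrivial, and it is irreducible by Lemma~\ref{lem:2trans}.

\begin{lemma}\label{lem:noniso}
The representations $\mathcal S_\zeta$ are pairwise nonisomorphic.
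\end{lemma}
\begin{proof}
It suffices to compare $\mathcal S_1$ with $\mathcal S_\zeta$ for $\zeta\neq1$. If they are isomorphic, the set of critical values of $\varphi$ in $\C^*$ is stable under $\zeta$. So $\zeta=-1$, and there are two critical values, with sum zero.

For $n=2$ the critical values are $1-2z\pm2\sqrt{-w}$, whose sum is not zero. For $n>2$ the monodromy group contains a transposition, so it is $S_n$. We then have two surjections $\pi\to S_n$ with the same permutation character. They have the same kernel, so they differ by an automorphism of $S_n$. This automorphism preserves transpositions and is therefore inner. Thus the covers $\varphi$ and $-\varphi$ are isomorphic, contrary to Lemma~\ref{lem:mobius}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nondeg}}
Suppose $(A,B)\neq(0,0)$. We have $\omega_{m+se}=\varphi^{qs}\omega_m$ and $\omega_{m^-}=(t-z)\omega_m$. Write $\omega_m=\psi\,d\varphi/\varphi$, so that $\Pi\psi$ is a monomial in $t$, $1-t$ and $t-z$. After dividing $B$ by $w$, formula \eqref{eq:res} turns the hypothesis into
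\[\Res_{t=z}\varphi^{qs}\bigl(A(s)+B(s)(t-z)\bigr)\psi\,\frac{d\varphi}\varphi=0\qquad\text{for all large }s.\]
Let $\partial=-q^{-1}\varphi\,d/d\varphi$. Integration by parts shows that, inside this residue, multiplication by $s$ has the same effect as applying $\partial$. So the rational function
\[g=A(\partial)\psi+B(\partial)\bigl((t-z)\psi\bigr)\]
satisfies
\begin{equation}\label{eq:moment}
\Res_{t=z}\varphi^{qs}g\,\frac{d\varphi}\varphi=0\qquad\text{for all large }s.
\end{equation}

We claim that $g\notin\C(\varphi)$. Let $t_0$ be a root of $\Pi$, of multiplicity $j$. Elements of $\C(\varphi)$ have order divisible by $j+1$ at $t_0$, and $\partial$ raises the order of a pole at $t_0$ by exactly $j+1$.
\begin{itemize}
\item Suppose $\Pi$ has two simple roots. Let $r=\max(\deg A,\deg B)$, and let $A_r,B_r$ be the coefficients of $s^r$. At one of the roots we have $A_r+B_r(t_0-z)\neq0$. There $g$ has a pole of odd order $2r+1$.
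\item Suppose $t_0$ is a double root. Write $A+B\cdot(t-z)=\tilde A+B\cdot(t-t_0)$. The two resulting summands of $g$, when nonzero, have poles of orders $3\deg\tilde A+2$ and $3\deg B+1$. So the order of $g$ is not divisible by $3$.
\end{itemize}
This proves the claim.

Let $t_1(u),\dots,t_n(u)$ be the branches of $\varphi^{-1}$ near $u=\infty$, numbered so that exactly the first $k$ tend to $z$. Put $g_0=g-\frac1n\operatorname{Tr}_{\C(t)/\C(\varphi)}g$, which is nonzero, and
\[T(u)=\sum_{i=1}^kg_0(t_i(u)).\]
This function is single-valued near $\infty$, and it differs from $\sum_{i\leqslant k}g(t_i(u))$ by a rational function. Up to sign, the residue in \eqref{eq:moment} is the coefficient of $u^{-qs}$ in the Laurent expansion of the latter sum at $\infty$. It follows that
\begin{equation}\label{eq:sumT}
\sum_{\zeta^q=1}T(\zeta u)\quad\text{is a rational function of }u.
\end{equation}

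Sending the $i$th basis vector to $g_0(t_i)$ defines a nonzero $\pi$-equivariant map from $\mathcal S_1$ to germs of analytic functions. It is injective because $\mathcal S_1$ is irreducible. Since $0<k<n$, the germ $T$ is the image of a nonzero vector, so its analytic continuations span a copy of $\mathcal S_1$. In the same way, the continuations of $T(\zeta u)$ span a copy of $\mathcal S_\zeta$. By Lemma~\ref{lem:noniso} the sum of these spaces is direct, and it contains no nonzero $\pi$-invariant vector. But the sum in \eqref{eq:sumT} is invariant and has nonzero components. This contradiction completes the proof.\qed

\end{document}
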